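\documentclass[preprint,11pt,3p]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{rmk}{Remark}
\newdefinition{ex}{Example}
\newproof{pf}{Proof}
\newproof{pfchart}{Proof of Lemma \ref{lem_chart}}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\begin{frontmatter}

\title{Estimation entropy and Lyapunov exponents: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Kawan's lower bound for the estimation entropy of a $\CC^{1+\theta}$-diffeomorphism with an absolutely continuous invariant measure. The bound can be written with local decay rates of the measure or with Lyapunov exponents. We derive both forms by comparing the measure of a set with the measures of the pieces that cover it. The only result quoted from smooth ergodic theory is the Multiplicative Ergodic Theorem. In particular, the formulas of Pesin and Thieullen are not used. The argument treats all exponents $\alpha\geq0$ at once and does not require a bounded density.
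\end{abstract}

\end{frontmatter}

\section{Introduction}

When a sensor reports to an estimator over a digital channel, the capacity of the channel limits the accuracy with which the state of a system can be tracked. Thresholds of this kind are usually described by entropy-like quantities, see \cite{Nea} for an overview and \cite{MPo} for the observation of nonlinear systems. Liberzon and Mitra \cite{LMi} required the estimation error to decay like $\rme^{-\alpha t}$ and characterized the critical bit rate by the \emph{estimation entropy} $h_{\est}(\alpha,\cdot)$.

In \cite{Kaw}, Kawan considered a $\CC^{1+\theta}$-diffeomorphism $f$ of a compact $d$-dimensional Riemannian manifold $M$, preserving an absolutely continuous probability measure $\mu$ with essentially bounded density. His main theorem is the inequality
\begin{equation}\label{eq_kawan}
  h_{\est}(\alpha,M) \geq \int v_{\mu}(\alpha,x,f)\,\rmd\mu(x).
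\end{equation}
Here $v_\mu$ is the exponential decay rate of the measure of shrinking Bowen balls around $x$. Thieullen \cite{Thi} had expressed this rate by the Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_d$: almost everywhere,
\begin{equation}\label{eq_thieullen}
  v_\mu(\alpha,x,f) = \begin{cases} \alpha d & \mbox{if } \alpha\geq-\lambda_d(x),\\ \sum_{i=1}^d(\lambda_i(x)+\alpha)^+ & \mbox{otherwise.}\end{cases}
\end{equation}
The proof in \cite{Kaw} carries Misiurewicz's proof of the variational principle over to non-autonomous systems. It needs partitions built from subdivided triangulations, a power rule, a limit in the exponent, and formula \eqref{eq_thieullen}.

The inequality between $h_{\est}$ and the decay rate follows much faster from a standard covering argument, found in the work of Katok \cite{Kat} and Feng and Huang \cite{FHu}. Versions for shrinking Bowen balls appear in \cite{DYZ,CXZ}. We include this argument as Proposition \ref{prop_cover} and claim no novelty for it. Together with \eqref{eq_thieullen}, it is the shortest route to Kawan's theorem that we can extract from the literature. This route, however, leaves everything that concerns Lyapunov exponents to Thieullen's theorem, which generalizes Pesin's entropy formula \cite{Pes} and is proved with local covering numbers and Lyapunov metrics. The related volume estimates of Ben Ovadia and Rodriguez Hertz \cite{BRH} use Pesin charts.

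In this paper, we reach the Lyapunov exponents directly. We cut a set of typical points into slightly more pieces than there are elements in a spanning set, and show that each piece has small volume. Two ideas are taken from Ma\~n\'e's proof of Pesin's formula \cite{Man} (see also \cite{STi}, and \cite{BCJ} for a recent extension). The first is to slice a piece parallel to the fast directions and follow the slices as Lipschitz graphs. The second is to work, between two visits to a good set, at a scale exponentially small in the return time. Our simplification is to pay for the small scales by counting pieces, and to allow the loss of a fixed factor at every visit. Then no metric entropy, Shannon--McMillan--Breiman theorem, Lyapunov metric or continuity of the Oseledets splitting is needed, and no Jacobian of a nonlinear graph has to be estimated.

Section \ref{sec_prelim} fixes the notation. The main result, Theorem \ref{thm_main}, is proved in Section \ref{sec_results}. Two examples follow in Section \ref{sec_examples}, and Section \ref{sec_remarks} contains concluding remarks. The Appendix states the Multiplicative Ergodic Theorem and verifies a chain-rule estimate.

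\section{Preliminaries}\label{sec_prelim}

{\bf Notation:} Logarithms are natural (another base only changes the unit of all rates), and $s^+=\max\{s,0\}$. For a linear map $A$ between Euclidean spaces, $\sigma(A):=\min_{|v|=1}|Av|$. The Lipschitz constant of a map $G$ is $\Lip(G)$. Given a splitting $V=E\oplus F$, we write $u=u_E+u_F$ and $H_E:=\{u_E:u\in H\}$. Outer Lebesgue measure on a $k$-dimensional Euclidean space is denoted by $\vol_k$. Recall that an $L$-Lipschitz map between subsets of such spaces multiplies $\vol_k$ by at most $L^k$.

\medskip
Let $f$ be a continuous self-map of a compact metric space $X$ and $\alpha\geq0$. We write $B^n_\alpha(x,\ep)$ for the open $\ep$-ball around $x$ in the metric
\[
  \max_{0\leq t\leq n}\rme^{\alpha t}\dist(f^t(x),f^t(y)),
\]
and $s(n,\ep)$ for the least number of such balls that cover $X$. The estimation entropy is
\[
  h_{\est}(\alpha,X):=\sup_{\ep>0}\limsup_{n\to\infty}\frac1n\log s(n,\ep).
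\]
This is the spanning-set definition of \cite{LMi,Kaw}; by monotonicity, the supremum equals the limit for $\ep\downarrow0$. For a Borel probability measure $\mu$ on $X$, put
\[
  \overline v_\mu(\alpha,x,f):=\lim_{\ep\downarrow0}\limsup_{n\to\infty}-\frac1n\log\mu(B^n_\alpha(x,\ep)).
\]
The rate $v_\mu$ in \eqref{eq_kawan} is, by definition, the common value of $\overline v_\mu$ and its counterpart with $\liminf$.

Throughout, $M$ is a compact $d$-dimensional Riemannian manifold without boundary, $m$ is its volume, and $\theta\in(0,1]$. Since small balls of radius $r$ have volume comparable to $r^d$, there is $C\geq1$ such that for $0<r\leq R\leq1$,
\begin{equation}\label{eq_cut}
  \mbox{every set of diameter $\leq R$ in $M$ is covered by at most $C(R/r)^d$ balls of diameter $\leq r$.}
\end{equation}

\section{Results and proofs}\label{sec_results}

We start with the decay rate, for which neither smoothness nor invariance matters.

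\begin{prop}\label{prop_cover}
For every continuous self-map $f$ of a compact metric space $X$ and every Borel probability measure $\mu$, we have $h_{\est}(\alpha,X)\geq\overline v_\mu(\alpha,x,f)$ for $\mu$-almost all $x$.
\end{prop}

\begin{pf}
Let $b>h_{\est}(\alpha,X)$, $\ep>0$ and $Z_n:=\{x:\mu(B^n_\alpha(x,2\ep))\leq\rme^{-bn}\}$. A ball $B^n_\alpha(z,\ep)$ containing a point $x\in Z_n$ lies in $B^n_\alpha(x,2\ep)$. Hence $\mu(Z_n)\leq s(n,\ep)\rme^{-bn}$, which is summable in $n$. By the Borel--Cantelli lemma, almost every $x$ lies in only finitely many $Z_n$. Now let $\ep\downarrow0$ and $b\downarrow h_{\est}(\alpha,X)$ along sequences. \qed
\end{pf}

For the Lyapunov exponents we need two elementary lemmas. The first says that $f^t$ is almost linear at an exponentially small scale. It follows from the chain rule, see Section \ref{subsec_chart}.

\begin{lem}\label{lem_chart}
Let $f$ be a $\CC^{1+\theta}$-diffeomorphism of $M$. There is $\Lambda>1$, with $\Lambda^{-1}$ below the injectivity radius, such that for all $x\in M$ and $t\geq1$ the map $f^t_x:=\exp_{f^t(x)}^{-1}\circ f^t\circ\exp_x$ is defined on the ball $\{u\in T_xM:|u|\leq\Lambda^{-t}\}$ and satisfies there
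\[
  \Lip\bigl(f^t_x-\rmD f^t(x)\bigr)\leq\frac{\sigma(\rmD f^t(x))}{8t}.
\]
\end{lem}

The second is a crude form of the graph transform, valid for arbitrary sets. Call $H\subset E\oplus F$ \emph{flat} if $|(u-v)_F|\leq|(u-v)_E|$ for all $u,v\in H$.

\begin{lem}\label{lem_flat}
Let $A:E\oplus F\to E'\oplus F'$ be a linear isomorphism of Euclidean spaces with $AE=E'$ and $AF=F'$. Put $k:=\dim E\geq1$ and $a:=\sigma(A|_E)$. Assume that $\|A|_F\|\leq a/4$ and that both projections of the splitting $E'\oplus F'$ have norm $\leq N$. If $H$ is flat and $G:H\to E'\oplus F'$ satisfies $\Lip(G-A)\leq a/(8N)$, then $G(H)$ is flat and
\[
  \vol_k\bigl(G(H)_{E'}\bigr)\geq2^{-k}\,\bigl|\det A|_E\bigr|\,\vol_k(H_E).
\]
\end{lem}

\begin{pf}
For $u,v\in H$, put $w:=u-v$ and $w':=G(u)-G(v)$. Since $|w|\leq2|w_E|$, both components of $w'-Aw$ have length at most $\frac a4|w_E|$. Therefore
\[
  |w'_{F'}|\leq\tfrac a4|w_F|+\tfrac a4|w_E|\leq\tfrac a2|w_E|,\qquad
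  |A^{-1}w'_{E'}|\geq|w_E|-\tfrac14|w_E|\geq\tfrac12|w_E|.
\]
These inequalities give $|w'_{E'}|\geq\frac a2|w_E|\geq|w'_{F'}|$, so $G(H)$ is flat. The second one also shows that $A^{-1}(G(u)_{E'})\mapsto u_E$ is a well-defined $2$-Lipschitz map from $A^{-1}(G(H)_{E'})\subset E$ onto $H_E$. This yields the volume estimate. \qed
\end{pf}

We can now prove the main result. The Lyapunov exponents are those of Theorem \ref{thm_met} in the Appendix.

\begin{thm}\label{thm_main}
Let $f$ be a $\CC^{1+\theta}$-diffeomorphism of $M$ that preserves an absolutely continuous probability measure $\mu$, and let $\alpha\geq0$. Then for $\mu$-almost all $x$,
\[
  h_{\est}(\alpha,M)\geq\max\Bigl\{\overline v_\mu(\alpha,x,f),\ \alpha d,\ \sum_{i=1}^d(\lambda_i(x)+\alpha)^+\Bigr\}.
\]
In particular, \eqref{eq_kawan} holds, whether its integrand is read as the decay rate or as the right-hand side of \eqref{eq_thieullen}. For ergodic $\mu$, the exponents are constant almost everywhere and no integration is necessary.
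\end{thm}

\begin{pf}
The first term is handled by Proposition \ref{prop_cover}. As $f^n$ is onto, $M$ is covered by $s(n,\ep)$ ordinary balls of radius $\ep\rme^{-\alpha n}$, and comparing volumes gives $h_{\est}(\alpha,M)\geq\alpha d$.

For the third term, let $b>0$ be such that $\sum_i(\lambda_i+\alpha)^+>b$ on a set of positive measure. We show in three steps that $h_{\est}(\alpha,M)\geq b$.

\emph{Step 1: Points with common good times.} For some $k\in\{1,\dots,d\}$, the invariant set $Y$ on which
\[
  \lambda_k>-\alpha\geq\lambda_{k+1}\quad\mbox{and}\quad\lambda_1+\dots+\lambda_k>b-k\alpha
\]
has positive measure (here $\lambda_{d+1}:=-\infty$). Replacing $\mu$ by its normalized restriction to $Y$, we may assume $\mu(Y)=1$. Theorem \ref{thm_met} gives an invariant splitting $T_xM=E_x\oplus F_x$ on $Y$ with $\dim E_x=k$. Let $K_N$ be the set of $x\in Y$ at which both projections have norm $\leq N$ and
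\begin{equation}\label{eq_good}
  \|\rmD f^t|_{F_x}\|\leq\tfrac14\sigma(\rmD f^t|_{E_x}),\qquad\bigl|\det\rmD f^t|_{E_x}\bigr|\geq\rme^{(b-k\alpha)t}\qquad\mbox{for all } t\geq N.
\end{equation}
These sets increase to $Y$. Fix $\eta\in(0,1/8)$ and then an integer $N\geq1/\eta$ with $\mu(K_N)\geq1-\eta$.

Let $n\geq1$ and $T:=nN$. Consider the points $x$ such that $x,f^T(x)\in K_N$ and $f^{iN}(x)\notin K_N$ for at most $2\eta n$ indices $i\in\{0,\dots,n-1\}$. By invariance and Markov's inequality, they form a set of $\mu$-measure at least $1-2\eta-\frac12\geq\frac14$. By absolute continuity, its volume is at least some $c>0$ independent of $n$.

Sort these points into at most $2^n$ classes according to their exceptional indices, and let $\Gamma$ be a class of largest volume. Then $m(\Gamma)\geq c2^{-n}$, and there are multiples $0=t_0<\dots<t_J=T$ of $N$ with $f^{t_j}(\Gamma)\subset K_N$ for all $j$. Their gaps $\tau_j:=t_{j+1}-t_j\geq N$ satisfy
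\begin{equation}\label{eq_gaps}
  \sum_{j=0}^{J-1}(\tau_j-N)=N(n-J)\leq2\eta T.
\end{equation}

\emph{Step 2: Cutting $\Gamma$ into pieces.} Put $\ep:=\Lambda^{-N}/2$ and cover $M$ by $s(T,\ep)$ balls $B=B^T_\alpha(z,\ep)$. Each set $f^{t_j}(B)$ has diameter $\leq\Lambda^{-N}$. For $j<J$ we use \eqref{eq_cut} to cover it by at most $C\Lambda^{d(\tau_j-N)}$ balls $Q_j$ of diameter $\leq\Lambda^{-\tau_j}$. The nonempty sets
\[
  P=\Gamma\cap B\cap\bigcap_{j<J}f^{-t_j}(Q_j)
\]
cover $\Gamma$. By \eqref{eq_gaps}, there are at most $s(T,\ep)\,C^n\Lambda^{2d\eta T}$ of them, and each satisfies
\begin{equation}\label{eq_piece}
  \diam f^{t_j}(P)\leq\Lambda^{-\tau_j}\quad(j<J),\qquad\diam f^T(P)\leq\rme^{-\alpha T}.
\end{equation}

\emph{Step 3: The volume of a piece.} Pick $x\in P$, and put $x_j:=f^{t_j}(x)\in K_N$ and $P_j:=\exp_{x_j}^{-1}(f^{t_j}(P))$. By \eqref{eq_piece}, Lemma \ref{lem_chart} applies on $P_j$ to the map $f^{\tau_j}_{x_j}$, which sends $P_j$ onto $P_{j+1}$. Since $\tau_j\geq N$ and $x_j,x_{j+1}\in K_N$, this map satisfies the hypotheses of Lemma \ref{lem_flat} with $A=\rmD f^{\tau_j}(x_j)$ on every flat subset of $P_j$.

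A slice $H=P_0\cap(v+E_x)$ is flat and is a translate of $H_{E_x}$. Apply Lemma \ref{lem_flat} $J$ times, starting from $H$. The determinants multiply to $|\det\rmD f^T|_{E_x}|$. The last image lies in $P_J$, so its projection to $E_{x_J}$ lies in a ball of radius $N\rme^{-\alpha T}$. With \eqref{eq_good}, we get
\[
  2^{-kJ}\rme^{(b-k\alpha)T}\vol_k(H)\leq(2N\rme^{-\alpha T})^k,\qquad\mbox{hence}\qquad\vol_k(H)\leq(2N)^d\,2^{dn}\rme^{-bT}.
\]
We integrate over $v$ in the unit ball of $E_x^\perp$. By Fubini's theorem and the boundedness of the Jacobian of $\exp_x$, we obtain $m(P)\leq C_N2^{dn}\rme^{-bT}$, where $C_N$ depends only on $M$ and $N$.

Summing over the pieces yields
\[
  c2^{-n}\leq m(\Gamma)\leq s(T,\ep)\,C^n\Lambda^{2d\eta T}\cdot C_N2^{dn}\rme^{-bT}.
\]
Take logarithms, divide by $T$, use $n\leq\eta T$ and let $n\to\infty$. This gives
\[
  h_{\est}(\alpha,M)\geq b-\eta\log\bigl(2^{d+1}C\Lambda^{2d}\bigr).
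\]
Neither $C$ nor $\Lambda$ depends on $\eta$, so letting $\eta\downarrow0$ finishes the proof. \qed
\end{pf}

\begin{rmk}
For $\alpha=0$, the theorem says that the topological entropy is at least $\sum_i\lambda_i(x)^+$ almost everywhere. This is usually deduced from the variational principle and Pesin's formula, neither of which was used above.
\end{rmk}

\begin{rmk}
The proof of the Lyapunov bound uses the accuracy $\ep\rme^{-\alpha T}$ only at the final time, see \eqref{eq_piece}. The bound therefore persists for the easier task in which the error must stay below $\ep$ before time $T$ and below $\ep\rme^{-\alpha T}$ at time $T$.
\end{rmk}

\section{Examples and discussion}\label{sec_examples}

The first example shows what the proof reduces to in the uniformly hyperbolic case.

\begin{ex}
Arnold's Cat Map on the flat $2$-torus has constant orthogonal eigendirections and exponents $\pm\lambda$, where $\lambda=\log\frac{3+\sqrt5}{2}$. For large $N$, every point lies in $K_N$. All gaps then equal $N$, no cutting is necessary, and Step 3 bounds the area of a Bowen ball. Theorem \ref{thm_main} gives the lower bound $\max\{\lambda+\alpha,2\alpha\}$, which is shown to be the exact value in \cite[Sec.~4]{Kaw}.
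\end{ex}

Without ergodicity, the pointwise bound can exceed the integrated one.

\begin{ex}
Let $\phi$ be the geodesic flow on the unit tangent bundle $U$ of a closed surface of curvature $-1$, and let $\psi:S^1\to(0,\infty)$ be smooth and nonconstant. The map $f(y,s):=(\phi_{\psi(s)}(y),s)$ preserves the product volume on $U\times S^1$ and has the exponents $\psi(s),0,0,-\psi(s)$. For $\alpha\leq\min\psi$, Theorem \ref{thm_main} gives the lower bound $\max\psi+3\alpha$, whereas \eqref{eq_kawan} has the mean of $\psi$ in place of its maximum. The same improvement can be obtained from \eqref{eq_kawan} by restricting the measure to invariant sets.
\end{ex}

\section{Concluding remarks}\label{sec_remarks}

Each hypothesis enters the proof in a clearly delimited way. H\"older continuity of $\rmD f$ is needed only in Lemma \ref{lem_chart}. Invariance of $\mu$ provides the Oseledets splitting and makes bad times rare. Absolute continuity turns $\mu$-measure $\frac14$ into volume $c$, and this requires no bound on the density.

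We have not reproved Thieullen's identity \eqref{eq_thieullen}. Instead, each of its two sides is bounded by the estimation entropy separately, which is all that the lower bound on the bit rate requires.

\section{Appendix}\label{sec_appendix}

\subsection{The Multiplicative Ergodic Theorem}

We use the following standard form of Oseledets' theorem for invertible systems, see \cite[Ch.~3--4]{Arn}. The space $E_x$ is the sum of the Oseledets spaces of the $k$ largest exponents, and $F_x$ is the sum of the remaining ones.

\begin{thm}\label{thm_met}
Let $f$ be a $\CC^1$-diffeomorphism of $M$ preserving a Borel probability measure $\mu$. On an invariant Borel set of full measure there are invariant real Borel functions $\lambda_1\geq\dots\geq\lambda_d$, the Lyapunov exponents, with the following property. Put $\lambda_{d+1}:=-\infty$ and let $1\leq k\leq d$. On the set where $\lambda_k>\lambda_{k+1}$, there is a Borel measurable $\rmD f$-invariant splitting $T_xM=E_x\oplus F_x$ with $\dim E_x=k$ such that, as $t\to\infty$,
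\begin{gather*}
  \tfrac1t\log\sigma(\rmD f^t|_{E_x})\to\lambda_k(x),\qquad\tfrac1t\log\|\rmD f^t|_{F_x}\|\to\lambda_{k+1}(x),\\
  \tfrac1t\log\bigl|\det\rmD f^t|_{E_x}\bigr|\to\lambda_1(x)+\dots+\lambda_k(x).
\end{gather*}
\end{thm}

\subsection{Linearization at small scales}\label{subsec_chart}

\begin{pfchart}
Write $f_x:=f^1_x$, so that $f_x(0)=0$ and $\rmD f_x(0)=\rmD f(x)$. By compactness, there is $L\geq2$, with $1/L$ below the injectivity radius, such that for all $x\in M$ and $|u|\leq1/L$ the point $f_x(u)$ is defined and
\[
  \|\rmD f(x)^{-1}\|\leq L,\qquad\|\rmD f_x(u)\|\leq L,\qquad\|\rmD f_x(u)-\rmD f_x(0)\|\leq L|u|^\theta.
\]
Put $\Lambda:=L(8L^2)^{1/\theta}$. For $|u|\leq\Lambda^{-t}$, define $u_0:=u$ and $u_{i+1}:=f_{f^i(x)}(u_i)$. By induction, $|u_i|\leq L^i\Lambda^{-t}\leq(L/\Lambda)^t\leq1/L$ for $0\leq i\leq t$. Thus $f^t_x(u)=u_t$ is defined.

The derivative $\rmD f^t_x(u)$ is the product of the $t$ factors $\rmD f_{f^i(x)}(u_i)$. Replacing them one at a time by $\rmD f_{f^i(x)}(0)$ and using $8t^2\leq8^t$, we find
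\[
  \|\rmD f^t_x(u)-\rmD f^t(x)\|\leq tL^t(L/\Lambda)^{\theta t}=t\,8^{-t}L^{-t}\leq\frac{L^{-t}}{8t}\leq\frac{\sigma(\rmD f^t(x))}{8t}.
\]
The mean value inequality on the ball gives the assertion. \qed
\end{pfchart}

\begin{thebibliography}{99}

\bibitem{Arn} L.~Arnold, Random Dynamical Systems, Springer, Berlin, 1998.

\bibitem{BRH} S.~Ben Ovadia, F.~Rodriguez Hertz, Neutralized local entropy and dimension bounds for invariant measures, arXiv:2302.10874.

\bibitem{BCJ} E.~Bru\'e, M.~Colombo, C.~J.~P.~Johansson, Pesin's entropy formula for non-smooth maps and flows, arXiv:2612.11268.

\bibitem{CXZ} E.~Chen, Y.~Xie, X.~Zhou, Variational principles for $r$-neutralized Pfister--Sullivan entropy, arXiv:2610.11639.

\bibitem{DYZ} Z.~Ding, R.~Yang, X.~Zhou, $\alpha$-BS dimension on subsets, arXiv:2512.13075.

\bibitem{FHu} D.-J.~Feng, W.~Huang, Variational principles for topological entropies of subsets, J. Funct. Anal. 263 (2012) 2228--2254.

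\bibitem{Kat} A.~Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IH\'ES 51 (1980) 137--173.

\bibitem{Kaw} C.~Kawan, Exponential state estimation, entropy and Lyapunov exponents, arXiv:1605.03210.

\bibitem{LMi} D.~Liberzon, S.~Mitra, Entropy and minimal bit rates for state estimation and model detection, IEEE Trans. Automat. Control 63 (2018) 3330--3344.

\bibitem{Man} R.~Ma\~n\'e, A proof of Pesin's formula, Ergodic Theory Dynam. Systems 1 (1981) 95--102; errata, ibid. 3 (1983) 159--160.

\bibitem{MPo} A.~Matveev, A.~Pogromsky, Observation of nonlinear systems via finite capacity channels: constructive data rate limits, Automatica 70 (2016) 217--229.

\bibitem{Nea} G.~N.~Nair, F.~Fagnani, S.~Zampieri, R.~J.~Evans, Feedback control under data rate constraints: an overview, Proc. IEEE 95 (2007) 108--137.

\bibitem{Pes} Ya.~B.~Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, Russian Math. Surveys 32 (1977) 55--114.

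\bibitem{STi} W.~Sun, X.~Tian, Dominated splitting and Pesin's entropy formula, Discrete Contin. Dyn. Syst. 32 (2012) 1421--1434.

\bibitem{Thi} P.~Thieullen, G\'en\'eralisation du th\'eor\`eme de Pesin pour l'$\alpha$-entropie, in: Lyapunov Exponents (Oberwolfach, 1990), Lecture Notes in Math. 1486, Springer, Berlin, 1991, 232--242.

\end{thebibliography}

\end{document}
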